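\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathscr D}
\def\Mom{\mathcal P}
\def\vs{\mathsf v}
\def\eps{\varepsilon}
\def\ul{\mathrm{ul}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title[A Recoiling Point Interaction]{Soliton Resolution for the Schr\"odinger Equation with a Recoiling Point Interaction in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 35Q55, 35B40; Secondary 81Q10, 30E20}
\thanks{{\it Key words and phrases.} Point interactions, soliton resolution, nonradiating sources.}

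\begin{abstract}
We couple a quantum particle to a classical one by a point interaction. For every finite energy solution we prove that the classical velocity converges and that the wave function splits, in $L^2$, into a travelling bound state and a free wave. No smallness, symmetry or decay is assumed. The key step is a rigidity theorem: a point source which emits no Schr\"odinger radiation moves uniformly.
\end{abstract}

\maketitle

\section{Introduction}

The symbols $\langle\cdot,\cdot\rangle_2$ (antilinear in the first entry) and $\|\cdot\|_2$ refer to $L^2(\R^3)$. We put $p:=-i\nabla$, $G_\lambda(x):=e^{-\sqrt\lambda|x|}/(4\pi|x|)$ and
$$
\D:=\{u=\phi_u+q_uG_1:\ \phi_u\in H^1(\R^3),\ q_u\in\C\},\quad
\|u\|_\D^2:=\|\phi_u\|_{H^1}^2+|q_u|^2 .
$$
The number $q_u$ is the charge of $u$. A point interaction of strength $\alpha\in\R$ at the origin is the self-adjoint operator whose form $F_\alpha$ is given on $\D$ by
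$$
F_\alpha(u,u')+\langle u,u'\rangle_2=\langle\phi_u,\phi_{u'}\rangle_{H^1}+\Big(\alpha+\frac1{4\pi}\Big)\bar q_uq_{u'}
$$
(see \cite{AGHH}, \cite{Te}). It has no eigenvalues if $\alpha\ge0$. If $\alpha<0$ it has the single eigenvalue $-\kappa^2$, where $\kappa:=-4\pi\alpha$, with eigenfunction $G_{\kappa^2}$. Following Posilicano \cite{P}, we extend the momentum to $\D$ by
$$
\Mom(u,u'):=\langle p\phi_u,\phi_{u'}\rangle_2+\bar q_u\langle G_1,p\phi_{u'}\rangle_2+q_{u'}\langle p\phi_u,G_1\rangle_2 .
$$
We write $F_\alpha(u)$ and $\Mom(u)$ for the diagonal values.

Let the centre move along a curve $y$ with velocity $v:=\dot y$. In terms of $u(t,x):=\psi(t,x+y(t))$, the Schr\"odinger equation for the wave function $\psi$ is
\begin{equation}\label{schr}
i\frac d{dt}\langle\varphi,u(t)\rangle_2=F_\alpha(\varphi,u(t))-v(t)\cdot\Mom(\varphi,u(t)),\qquad\varphi\in\D .
\end{equation}
The evolution along prescribed $C^3$ curves was constructed by Dell'Antonio, Figari and Teta \cite{DFT}. For one centre their result was improved as follows.

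\begin{theorem}[\cite{P}, Theorems 2.3 and 3.1]\label{pos}
For each $\vs\in\R^3$ the form $F_\alpha-\vs\cdot\Mom$ on $\D$ is the form of a semibounded self-adjoint operator $H_{\vs,\alpha}$. If $y\in C^2(\R;\R^3)$, then \eqref{schr} defines a unitary propagator which preserves $\D$.
\end{theorem}

The authors of \cite{DFT} present the prescribed motion as a step towards nonlinear models, where the centres are classical particles driven by the quantum one. For one classical particle of mass $M>0$, Newton's law amounts to the conservation of the total momentum:
\begin{equation}\label{newton}
Mv(t)+\Mom(u(t))=P .
\end{equation}
The system \eqref{schr}--\eqref{newton} is nonlinear, and its energy is
$$
\mathcal E:=\tfrac M2|v|^2+F_\alpha(u).
$$
When $\alpha<0$ it has solitons, in which the two particles travel together:
$$
y(t)=y_0+\vs t,\qquad\psi(t,x)=c\,e^{i(\kappa^2+|\vs|^2/4)t}\,\Phi_\vs(x-y(t)),
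$$
where $c\in\C$ and $\Phi_\vs(x):=\sqrt{8\pi\kappa}\,e^{i\vs\cdot x/2}G_{\kappa^2}(x)$.

In this paper we determine the long time behaviour of all finite energy solutions, for all $M$ and $\alpha$. As $t\to\pm\infty$,
$$
\dot y(t)\to v_\pm,\qquad
\psi(t)=\sqrt{\mu_\pm}\,e^{i\theta(t)}\Phi_{v_\pm}(\cdot-y(t))+e^{it\Delta}\psi_\pm+o_{L^2}(1),
$$
and the soliton is absent if $\alpha\ge0$. The full statement is Theorem \ref{main}.

Asymptotics of this kind, known as soliton resolution, are conjectured for generic translation invariant Hamiltonian equations (see \cite{KK2}). For a particle coupled to the wave equation, Komech and Spohn \cite{KS} proved attraction to solitons in local seminorms, for large data. For a particle coupled to a Schr\"odinger field the closest results that we know are perturbative, and concern a field equation with a given source. Komech and Kopylova \cite{KK1} treat data near the solitons in a weighted norm, and Fr\"ohlich and Gang \cite{FG} treat a tracer particle in a Bose gas. For nonlinear Schr\"odinger equations with large data, the resolution is known mainly in integrable or self-dual cases (see the discussion in \cite{HJW}).

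The proof has three parts. In Section 3 we reduce the system to two equations in the time variable, one for the charge (as in \cite{SY}, \cite{DFT}) and one for the velocity. In Section 4 we show that a point source which emits no radiation has constant velocity. For this we test the source against Gaussian waves with complex null momenta, and use Cauchy transforms in the manner of Wermer \cite{W} to continue the trajectory to complex times. In Section 5 we apply this to the limits of time translates of a solution, following the method of omega-limit trajectories (see \cite{KK2}). We find that the velocity eventually varies slowly. In that regime the bound state acts on the classical particle as an added mass, which depends on the frequency and has nonnegative real part. This sign makes the deviation from a soliton square integrable in time, and the resolution follows.

\section{The coupled system}

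\begin{lemma}\label{interp}
For $u,u'\in\D$ and $0<\eta\le1$ one has
\begin{gather}
\|u-e^{\eta\Delta}u\|_2\le C\eta^{1/4}\|u\|_\D,\label{heat1}\\
|\Mom(u',u)-\langle u',pe^{\eta\Delta}u\rangle_2|\le C\eta^{1/4}\|u'\|_\D\|u\|_\D,\label{heat2}\\
|q_u|\le C\|u\|_2^{1/2}\|u\|_\D^{1/2},\qquad
|\Mom(u',u)|\le C\|u'\|_\D\|u\|_2^{1/2}\|u\|_\D^{1/2}.\label{holder}
\end{gather}
\end{lemma}

\begin{proof}
The Fourier transform of $G_1$ is a multiple of $(1+|\xi|^2)^{-1}$. This gives \eqref{heat1}, and shows that $\|pe^{\eta\Delta}G_1\|_2$ is comparable to $\eta^{-1/4}$. By parity $\langle G_1,pe^{\eta\Delta}G_1\rangle_2=0$, so \eqref{heat2} follows from \eqref{heat1}. Hence both $|q_u|$ and $|\Mom(u',u)|/\|u'\|_\D$ are at most $C(\eta^{-1/4}\|u\|_2+\eta^{1/4}\|u\|_\D)$. Optimizing in $\eta$ gives \eqref{holder}.
\end{proof}

In particular, locally uniformly in $\vs$,
\begin{equation}\label{coerc}
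F_\alpha(u)-\vs\cdot\Mom(u)\ge\tfrac12\|u\|_\D^2-C\|u\|_2^2 .
\end{equation}
Thus a bound on $\mathcal E$ and on $\|u\|_2$ is a bound on $v$ and on $\|u\|_\D$.

\begin{definition}
A \emph{finite energy solution} is a pair $y\in C^1(\R;\R^3)$, $u\in C(\R;L^2(\R^3))$ with $\sup_t\|u(t)\|_\D<\infty$, which satisfies \eqref{schr} in the sense of distributions and \eqref{newton} for some $P\in\R^3$.
\end{definition}

Suppose that $v$ is bounded, and that $u$ is bounded in $\D$ and solves \eqref{schr}. Then $u$ is Lipschitz with values in the dual space $\D^*$. Therefore $\|u(t)-u(s)\|_2^2\le C|t-s|$. Moreover $\frac d{dt}\|u\|_2^2=2\re\langle u,\dot u\rangle=0$, because the forms are Hermitian. By \eqref{holder}, the functions $q(t):=q_{u(t)}$ and $\Mom(u(t))$ are bounded and uniformly H\"older continuous of order $1/4$. For a finite energy solution the same is then true of $v$.

\begin{theorem}\label{exist}
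For all $y_0,\vs_0\in\R^3$ and $u_0\in\D$ there is a finite energy solution with $y(0)=y_0$, $v(0)=\vs_0$, $u(0)=u_0$ and $\mathcal E(t)\le\mathcal E(0)$ for all $t$.
\end{theorem}

\begin{proof}
We use a midpoint rule which preserves the energy. Put $P:=M\vs_0+\Mom(u_0)$ and fix $\tau\ne0$. Given $u\in\D$, write $u_\vs:=e^{-i\tau H_{\vs,\alpha}}u$. We look for a solution $\vs$ of
\begin{equation}\label{mid}
M\vs=\vartheta\big(P-\tfrac12\Mom(u)-\tfrac12\Mom(u_\vs)\big)
\end{equation}
with $\vartheta=1$. By \eqref{coerc}, the flow of $H_{\vs,\alpha}$ is bounded in $\D$, locally uniformly in $\vs$. Differentiating the squared distance of two such flows gives $\|u_\vs-u_{\vs'}\|_2^2\le C|\vs-\vs'|$. So the right side of \eqref{mid} is continuous in $\vs$.

If \eqref{mid} holds with $0<\vartheta\le1$, the conservation of $F_\alpha-\vs\cdot\Mom$ yields
$$
F_\alpha(u_\vs)+\frac\vartheta{2M}|P-\Mom(u_\vs)|^2=F_\alpha(u)+\frac\vartheta{2M}|P-\Mom(u)|^2 .
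$$
Hence these $\vs$ are bounded independently of $\vartheta$. Schaefer's fixed point theorem then gives a solution with $\vartheta=1$.

Iterating from $u_0$ in both time directions, we obtain a solution $u^\tau$ of \eqref{schr} with a piecewise constant velocity $v^\tau$. At the grid times the quantity $F_\alpha(u^\tau)+|P-\Mom(u^\tau)|^2/(2M)$ equals $\mathcal E(0)$. So $v^\tau$ and $\|u^\tau\|_\D$ are uniformly bounded, at all times by \eqref{coerc}. It follows that the functions $\Mom(u^\tau)$ are equicontinuous, and that $Mv^\tau+\Mom(u^\tau)\to P$ uniformly as $\tau\to0$.

Along a subsequence, $v^\tau\to v$ locally uniformly and $u^\tau(t)\rightharpoonup u(t)$ in $\D$ for every $t$. The limit solves \eqref{schr}, so $\|u(t)\|_2=\|u_0\|_2$ and the convergence is strong in $L^2$. Now \eqref{holder} gives \eqref{newton}, and the energy inequality follows by lower semicontinuity.
\end{proof}

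Uniqueness will play no role, since our results hold for every finite energy solution.

\section{The equations for the charge and the velocity}

From now on a finite energy solution is fixed, and constants may depend on it. Taking $\varphi\in H^2(\R^3)$ in \eqref{schr} we get $(\partial_t-i\Delta)\psi=iq\,\delta_{y}$, that is,
\begin{equation}\label{duh}
\psi(t)=e^{it\Delta}\psi(0)+i\int_0^tq(s)\,e^{i(t-s)\Delta}\delta_{y(s)}\,ds .
\end{equation}
We study positive times only. For $t<0$ we redefine $q(t):=0$ and $v(t):=v(0)$, and we extend $y$ accordingly. For $\ell>0$ let
\begin{gather*}
v_\ell(t):=\frac1\ell\int_{t-\ell}^tv(s)\,ds,\qquad D_\ell(t):=\frac14\int_{t-\ell}^t|v(s)-v_\ell(t)|^2ds,\\
A(t):=\frac14\int_0^t|v|^2,\qquad\rho:=e^{-iA}q,\qquad dm(\ell):=\frac{e^{-i\pi/4}}{(4\pi\ell)^{3/2}}\,d\ell .
\end{gather*}
Since $\ell|v_\ell(t)|^2/4=A(t)-A(t-\ell)-D_\ell(t)$, we have
\begin{equation}\label{gauge}
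e^{i\ell|v_\ell(t)|^2/4}q(t-\ell)=e^{iA(t)}e^{-iD_\ell(t)}\rho(t-\ell).
\end{equation}
We also use the convolution operator
$$
\Lambda g:=4\pi\int_0^\infty\big(g-g(\cdot-\ell)\big)\,dm(\ell),
$$
defined by duality on bounded functions. It multiplies $e^{i\omega t}$ by $e^{-i\pi/4}(i\omega)^{1/2}$, so $\Lambda^2=-i\partial_t$.

We write $g\in H^s_\ul$ if $\sup_{t\ge t_0}\|g\|_{H^s(t,t+1)}<\infty$ for every $t_0>1$. The operator $\Lambda$ is elliptic of order $1/2$. Away from the origin its kernel is smooth, with integrable derivatives. Hence, if $g$ is bounded and $\Lambda g\in H^s_\ul$, then $g\in H_\ul^{s+1/2}$. If $g$ is bounded and belongs to $H^{3/4}_\ul$, then for $t\ge t_0>1$
\begin{equation}\label{besov}
\|g-g(\cdot-\ell)\|_{L^2(t,t+1)}\le C\min(\ell^{3/4},1).
\end{equation}

\begin{lemma}\label{trace}
Let $f_\eta(t)$ and $h_\eta(t)$ be the values of $e^{(\eta+it)\Delta}\psi(0)$ and of its gradient at $y(t)$. As $\eta\downarrow0$, $f_\eta$ has a limit $f$ in $H^{1/4}(1,\infty)$, and $h_\eta$ has a limit $h$ in $H^{-1/4}(1,\infty)$.
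\end{lemma}

\begin{proof}
Consider first the singular part of $\psi(0)$. Since $|y(t)-y(0)|\le Ct$, its free evolution and the space derivatives of order at most two are $O(t^{-3/2})$ at $y(t)$, uniformly in $\eta$. Its contributions therefore converge in $H^1(1,\infty)$ and in $L^2(1,\infty)$, respectively.

For the regular part put $\mathcal T\phi(t):=(e^{it\Delta}\phi)(y(t))$. Let $\Pi_N$, $N=1,2,4,\dots$, be inhomogeneous Littlewood--Paley projections. The kernel of $\mathcal T\Pi_N(\mathcal T\Pi_N)^*$ is bounded by $C\min(N^3,|t-s|^{-3/2})$. By Schur's test, $\mathcal T\Pi_N:L^2(\R^3)\to L^2(\R)$ has norm $O(N^{1/2})$. Since
$$
\tfrac d{dt}\mathcal T\phi=i\mathcal T\Delta\phi+v\cdot\mathcal T\nabla\phi,
$$
its norm as a map into $H^1(\R)$ is $O(N^{5/2})$. By real interpolation, $\mathcal T$ maps $H^{1/2+2s}(\R^3)$ continuously into $H^s(\R)$ for $0<s<1$. The case $s=1/4$ settles $f$.

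Let $\phi\in H^1$, and let $\chi\in H^2$ be a component of $(1-\Delta)^{-1}\nabla\phi$. The same component of $\mathcal T\nabla\phi$ equals
$$
\mathcal T\chi+i\tfrac d{dt}\mathcal T\chi-iv\cdot\mathcal T\nabla\chi .
$$
The cases $s=3/4$ and $s=1/4$ bound this in $H^{-1/4}$.
\end{proof}

\begin{theorem}\label{reduced}
The functions $q$, $\rho$ and $v$ belong to $H^{3/4}_\ul$. On $(1,\infty)$ they satisfy
\begin{gather}
\alpha\rho(t)+\int_0^\infty\big(\rho(t)-e^{-iD_\ell(t)}\rho(t-\ell)\big)\,dm(\ell)=e^{-iA(t)}f(t),\label{charge}\\
M\dot v=\mathcal F+\im\int_0^\infty\big(v(t)-v_\ell(t)\big)\overline{\rho(t)}\,e^{-iD_\ell(t)}\rho(t-\ell)\,dm(\ell),\label{force}
\end{gather}
where $\mathcal F:=2\re(\bar qh)+v\im(\bar qf)\in H^{-1/4}(2,\infty)$. The integrals converge absolutely in $L^2_{\rm loc}$.
\end{theorem}

\begin{proof}
Put $\psi_\eta:=e^{\eta\Delta}\psi$ and
$$
m_\eta(\ell):=\frac i{(4\pi(\eta+i\ell))^{3/2}},\qquad E_\eta:=\exp\Big(-\frac{\ell^2|v_\ell(t)|^2}{4(\eta+i\ell)}\Big).
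$$
Then $|m_\eta|\le C\ell^{-3/2}$, $|E_\eta|\le1$ and $|E_\eta-1|\le C\ell$. As $\eta\downarrow0$, $m_\eta\,d\ell$ tends to $dm$ and $E_\eta$ tends to $E_0=e^{i\ell|v_\ell|^2/4}$. Rotating the contour gives
$$
c_\eta:=\int_0^\infty m_\eta\,d\ell=\int_0^\infty(4\pi(\eta+\tau))^{-3/2}d\tau .
$$

\emph{The charge.} Take $\varphi=d_\eta:=G_1-e^{\eta\Delta}G_1$ in \eqref{schr}. We get
$$
\big(i\tfrac d{dt}+1\big)\langle d_\eta,u\rangle_2=\big(\alpha+\tfrac1{4\pi}\big)q-(e^{\eta\Delta}\phi_u)(0)-v\cdot\langle d_\eta,p\phi_u\rangle_2 .
$$
Here $\|d_\eta\|_2\to0$ and $(e^{\eta\Delta}G_1)(0)-c_\eta\to-1/(4\pi)$. Hence $\psi_\eta(t,y(t))-c_\eta q(t)\to\alpha q(t)$ in distributions. On the other hand, by \eqref{duh},
$$
\psi_\eta(t,y(t))=f_\eta(t)+\int_0^\infty m_\eta E_\eta\,q(t-\ell)\,d\ell .
$$
Letting $\eta\downarrow0$ we obtain
$$
\alpha q+\frac1{4\pi}\Lambda q=f+B,\qquad B(t):=\int_0^\infty(E_0-1)q(t-\ell)\,dm(\ell).
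$$
The kernel of $B$, as a function of $t$ and $s=t-\ell$, is $O(\min(\ell^{-1/2},\ell^{-3/2}))$, and its $t$-derivative is $O(\ell^{-3/2})$. So $B$ is bounded and uniformly H\"older continuous of order $1/2$. Ellipticity gives first $q\in H^{1/2}_\ul$ and then $q\in H_\ul^{3/4}$. As $A$ is Lipschitz, $\rho\in H^{3/4}_\ul$ too. Equation \eqref{charge} follows from \eqref{gauge} and \eqref{besov}. Note that multiplication by $q$ preserves $H^s_\ul$ and $H^s(2,\infty)$ for $|s|\le1/2$. In particular $\mathcal F\in H^{-1/4}(2,\infty)$.

\emph{The velocity.} By \eqref{duh},
$$
\tfrac d{dt}\langle\psi,pe^{\eta\Delta}\psi\rangle_2=-2\re\big(\bar q\,\nabla\psi_\eta(t,y(t))\big).
$$
We differentiate the heat kernel in $x$ and use \eqref{heat2} and \eqref{newton}. In distributions,
$$
M\dot v=2\re(\bar qh)-\lim_{\eta\downarrow0}\im\Big(\overline{q(t)}\int_0^\infty\tilde m_\eta\,v_\ell(t)E_\eta\,q(t-\ell)\,d\ell\Big),
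$$
where $\tilde m_\eta:=i\ell(\eta+i\ell)^{-1}m_\eta$. Write
$$
v_\ell E_\eta q(t-\ell)=v_\ell\big(E_\eta q(t-\ell)-q(t)\big)+(v_\ell-v)q(t)+v\,q(t).
$$
The last term contributes nothing, because $\int\tilde m_\eta\,d\ell$ is real (rotate the contour again). By \eqref{besov}, the contribution of the first term converges to a function in $L^2_\ul$. The second term contributes $|q|^2\im\int\tilde m_\eta(v_\ell-v)\,d\ell$. Here the part $\ell>\delta$ converges boundedly for each $\delta>0$. The part $\ell<\delta$ is a convolution of $v$ with a kernel supported in $[0,\delta]$, whose symbol is $O(|\omega|^{1/2})$ uniformly in $\eta$ and converges pointwise.

Since $v$ is bounded, we find $\dot v\in H^{-1/2}_\ul$, that is, $v\in H_\ul^{1/2}$. Repeating the argument gives $\dot v\in H^{-1/4}_\ul$, that is, $v\in H^{3/4}_\ul$. By \eqref{besov} we now have
\begin{equation}\label{vbesov}
\|v-v_\ell\|_{L^2(t,t+1)}\le C\min(\ell^{3/4},1),\qquad t\ge t_0>1,
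\end{equation}
and so we may pass to the limit under the integral:
$$
M\dot v=2\re(\bar qh)-\im\Big(\bar q\int_0^\infty\big[(v_\ell-v)E_0q(t-\ell)+v\big(E_0q(t-\ell)-q(t)\big)\big]dm\Big).
$$
By the charge equation, $\int(E_0q(t-\ell)-q(t))\,dm=\alpha q-f$. Together with \eqref{gauge} this gives \eqref{force}.
\end{proof}

\section{Point sources which do not radiate}

This section does not use the equations of motion. Condition \eqref{norad} below says that the source $q\,\delta_y$, acting for all times, produces no outgoing wave.

\begin{theorem}\label{rigid}
Let $y\in C^1(\R;\R^3)$ have bounded derivative. Let $q:\R\to\C$ be bounded, continuous and not identically zero. If
\begin{equation}\label{norad}
\int_\R q(t)\,\overline{(e^{it\Delta}\varphi)(y(t))}\,dt=0
\end{equation}
for every Schwartz function $\varphi$, then $\dot y$ is constant.
\end{theorem}

\begin{proof}
Put $\sigma(t):=(1-it)^{-1}$. This function maps the upper half-plane onto the disc $\mathbb D:=\{|z-\frac12|<\frac12\}$, and $\R$ onto $\partial\mathbb D\setminus\{0\}$, counterclockwise. The function $X(t):=i\sigma(t)y(t)\in\C^3$ is bounded.

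For $\zeta\in\C^3$ choose $\bar\varphi(x)=\exp(-(x-2i\zeta)\cdot(x-2i\zeta)/4)$, the dot product being bilinear. Then \eqref{norad} becomes
\begin{equation}\label{gauss}
\int_\R e^{\zeta\cdot X+\sigma\,\zeta\cdot\zeta}\;q\,\sigma^{3/2}e^{-\sigma|y|^2/4}\,dt=0 .
\end{equation}
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be an orthonormal basis of $\R^3$. Put $\mathbf n:=(\mathbf e_1+i\mathbf e_2)/2$, $Y:=\mathbf n\cdot X$ and $X_3:=\mathbf e_3\cdot X$. We shall prove that $Y$ extends to a bounded holomorphic function on the upper half-plane.

\emph{Step 1: Cauchy transforms.} Let $\lambda>0$ be large. For $z,\xi\in\C$ the vector
$$
\zeta=\lambda\bar{\mathbf n}+\lambda^{-1}(z-\xi^2)\mathbf n+\xi\mathbf e_3
$$
satisfies $\zeta\cdot\zeta=z$. So \eqref{gauss} reads $\int e^{zZ}K_\xi\,d\nu=0$, where
$$
Z:=\sigma+\frac Y\lambda,\qquad K_\xi:=e^{\xi X_3-\xi^2Y/\lambda},\qquad d\nu:=e^{\lambda\bar{\mathbf n}\cdot X}q\,\sigma^{3/2}e^{-\sigma|y|^2/4}dt .
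$$
The measure $\nu$ is finite. Its density $\nu'$ is continuous and has the same zeros as $q$. All the moments $\int Z^kK_\xi\,d\nu$ vanish. Therefore
$$
C_\xi(z):=\frac1{2\pi i}\int_\R\frac{K_\xi(t)\,d\nu(t)}{Z(t)-z}
$$
vanishes on the unbounded component of the complement of $\overline{Z(\R)}$.

As $\lambda\to\infty$, $Z\to\sigma$ uniformly on $\R$, and in $C^1$ on compact intervals. Fix a sector $|\arg(z-\frac12)|<\vartheta_0<\pi$ which contains a point $\sigma(t)$ with $q(t)\ne0$. For large $\lambda$, the part of $\overline{Z(\R)}$ in this sector is a $C^1$ arc $\Gamma_\lambda$. It is traversed once, and it is a graph in polar coordinates about $\frac12$. Let $\Omega_\lambda$ be the union of the disc $|z-\frac12|<\frac12-\|Y\|_\infty/\lambda$ with the part of the sector inside $\Gamma_\lambda$. This is a connected open set which does not meet $\overline{Z(\R)}$.

On the outer side of $\Gamma_\lambda$ we have $C_\xi=0$. By Theorem \ref{app}(1), $C_\xi$ extends continuously from $\Omega_\lambda$ to $\Gamma_\lambda$, with boundary values $K_\xi\nu'/\dot Z$. The same argument applies to the $\xi$-derivatives of $C_\xi$. In particular $C_0\not\equiv0$ on $\Omega_\lambda$. By Theorem \ref{app}(2), and since $\vartheta_0$ can be taken arbitrarily close to $\pi$, it follows that $q\ne0$ almost everywhere.

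\emph{Step 2: there are no poles.} Define meromorphic functions on $\Omega_\lambda$ by
$$
r_\lambda:=\frac{\partial_\xi C_\xi|_{\xi=0}}{C_0},\qquad g_\lambda:=\frac\lambda2\Big(r_\lambda^2-\frac{\partial_\xi^2C_\xi|_{\xi=0}}{C_0}\Big).
$$
At the points of $\Gamma_\lambda$ where $q\ne0$, their boundary values are $X_3$ and $Y$. Theorem \ref{app}(2) therefore gives
$$
C_\xi=C_0\,e^{\xi r_\lambda-\xi^2g_\lambda/\lambda}\qquad\text{on }\Omega_\lambda\setminus\{C_0=0\},
$$
for every $\xi$. For a fixed $z$ in this set, the definition of $C_\xi$ shows that
$$
|C_\xi(z)|\le C(z,\lambda)\exp\big(|\xi|\,\|X_3\|_\infty+|\xi|^2\|Y\|_\infty/\lambda\big).
$$
Let $\xi\to\infty$ along a ray on which $-\xi^2g_\lambda(z)\ge0$. We find $|g_\lambda(z)|\le\|Y\|_\infty$. Thus $g_\lambda$ is holomorphic on $\Omega_\lambda$, with a bound independent of $\lambda$.

\emph{Step 3: the limit $\lambda\to\infty$.} On the disc contained in $\Omega_\lambda$, the function $g_\lambda$ does not depend on $\vartheta_0$. By Montel's theorem, along a sequence, $g_\lambda\to g\in H^\infty(\mathbb D)$ locally uniformly.

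Let $q(t_0)\neq0$, and choose the sector so that it contains $\sigma(t_0)$. If $\chi$ is smooth and supported sufficiently near $\sigma(t_0)$, Green's formula gives
$$
2i\int_{\Omega_\lambda}g_\lambda\,\bar\partial\chi=\int\chi(Z)\,Y\,\dot Z\,dt .
$$
By bounded convergence, $2i\int_{\mathbb D}g\,\bar\partial\chi=\int\chi(\sigma)Y\dot\sigma\,dt$. Hence the boundary values of $g\circ\sigma$ equal $Y$ almost everywhere near $t_0$. Since $q\ne0$ almost everywhere, they equal $Y$ almost everywhere on $\R$.

The same holds with $\bar{\mathbf n}$ in place of $\mathbf n$. Adding, we see that the continuous function $\sigma\,\mathbf e_1\cdot y$ is the boundary value of a bounded holomorphic function on the upper half-plane. The function $\mathbf e_1\cdot y$ is real. By reflection it extends to an entire function which is $O(1+|t|)$, so it is affine. As $\mathbf e_1$ is arbitrary, $\dot y$ is constant.
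\end{proof}

\section{The long time behaviour}

We come to the main theorem.

\begin{theorem}\label{main}
Let $M>0$ and $\alpha\in\R$. Let $(y,u)$ be a finite energy solution of \eqref{schr}--\eqref{newton}, and let $\psi(t,x)=u(t,x-y(t))$. There exist $v_\pm\in\R^3$, $\psi_\pm\in H^1(\R^3)$, $\mu_\pm\ge0$ and a real function $\theta$ with the following properties.

\noindent 1) $\dot y(t)\to v_\pm$ as $t\to\pm\infty$.

\noindent 2) If $\alpha<0$, then
$$
\lim_{t\to\pm\infty}\big\|\psi(t)-\sqrt{\mu_\pm}\,e^{i\theta(t)}\Phi_{v_\pm}(\cdot-y(t))-e^{it\Delta}\psi_\pm\big\|_2=0 .
$$
3) If $\alpha\ge0$, then $\mu_\pm=0$ and $\lim_{t\to\pm\infty}\|\psi(t)-e^{it\Delta}\psi_\pm\|_2=0$.

\noindent 4) The mass and the momentum split:
$$
\|\psi(0)\|_2^2=\mu_\pm+\|\psi_\pm\|_2^2,\qquad P=\Big(M+\frac{\mu_\pm}2\Big)v_\pm+\langle\psi_\pm,p\psi_\pm\rangle_2 .
$$
\end{theorem}

\begin{proof}
The pair $(y(-t),\overline{u(-t)})$ is also a solution, so it suffices to treat $t\to+\infty$. Put $\Psi(t):=e^{-it\Delta}\psi(t)$. By \eqref{duh}, for $\varphi\in H^2(\R^3)$,
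\begin{equation}\label{pair}
\langle\varphi,\Psi(t_2)-\Psi(t_1)\rangle_2=i\int_{t_1}^{t_2}q(t)\,\overline{(e^{it\Delta}\varphi)(y(t))}\,dt .
\end{equation}
For Schwartz $\varphi$ the integrand is $O(t^{-3/2})$. So $\Psi(t)$ has a weak limit $\psi_+$ in $L^2$.

We shall use several times that $e^{-it\Delta}g_t\rightharpoonup0$ as $t\to\infty$ whenever $g_t$ is bounded in $L^1\cap L^2$. Applied to the singular part of $\psi(t)$, this shows that $\psi_+$ is the weak limit of functions bounded in $H^1$. Hence $\psi_+\in H^1$.

\smallskip
\emph{Step 1: scattering when $\alpha\ge0$.} Take $\varphi=e^{\eta\Delta}\psi(0)$ in \eqref{pair} and use Lemma \ref{trace}. We find that $\int_2^T\bar qf\,dt$ is bounded in $T$.

Multiply \eqref{charge} by $e^{i\pi/4}\bar\rho$, take the real part, and integrate over $(2,T)$. The measure $e^{i\pi/4}dm$ is positive. As in the diamagnetic inequality,
$$
\re\Big(\overline{\rho(t)}\big(\rho(t)-e^{-iD_\ell}\rho(t-\ell)\big)\Big)\ge|q(t)|\big(|q(t)|-|q(t-\ell)|\big).
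$$
The terms containing $|q(t-\ell)|$ with $0<t-\ell<2$ give a bounded contribution. With $g_T:=|q|1_{(2,T)}$ we conclude that
$$
\int_0^\infty\|g_T-g_T(\cdot-\ell)\|^2_{L^2(\R)}\,\ell^{-3/2}d\ell\le C .
$$
Hence $|q|1_{(2,\infty)}$ belongs to $\dot H^{1/4}(\R)$, the completion of $C_0^\infty(\R)$.

Hardy's inequality states that $\int|g(t)|^2|t-T|^{-1/2}dt\le C\|g\|^2_{\dot H^{1/4}}$. By density, its left side tends to zero as $T\to\infty$. Next we use the double Duhamel argument (see \cite{Ta}). Insert $e^{\eta\Delta}$ in the scalar product below, apply \eqref{duh} to both entries, and let $\eta\downarrow0$. This gives
\begin{align*}
|\langle\Psi(T)-\psi(0),\psi_+-\Psi(T)\rangle_2|&\le C\iint_{s<T<t}\frac{|q(s)||q(t)|}{(t-s)^{3/2}}\,ds\,dt\\
&\le C\int\frac{|q(t)|^2}{|t-T|^{1/2}}\,dt\longrightarrow0 .
\end{align*}
In the second line we used $(t-s)^{1/2}\ge(t-T)^{1/4}(T-s)^{1/4}$ and Hilbert's inequality. The scalar product on the left tends to $\|\psi_+\|_2^2-\|\psi(0)\|_2^2$. So $\Psi(t)\to\psi_+$ strongly.

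In Steps 2--5 we assume that $\alpha<0$.

\smallskip
\emph{Step 2: the velocity varies slowly.} We claim that
\begin{equation}\label{slow}
\lim_{t\to\infty}\ \sup_{|s|\le L}|v(t+s)-v(t)|=0\qquad\text{for every }L.
\end{equation}
Let $t_n\to\infty$. Along a subsequence, $q(t_n+\cdot)\to q_*$ and $v(t_n+\cdot)\to v_*$ locally uniformly. We must show that $v_*$ is constant.

If $q_*\equiv0$, this follows from \eqref{force}. Indeed, $\mathcal F(t_n+\cdot)\to0$ in distributions, and by \eqref{vbesov} the integral in \eqref{force} is $|q|$ times a function in $L^2_\ul$.

Otherwise let $\varphi$ be a Schwartz function. Apply \eqref{pair} to $\varphi_n:=e^{-it_n\Delta}\varphi(\cdot-y(t_n))$ on the interval $(0,\infty)$:
$$
\langle\varphi_n,\psi_+-\psi(0)\rangle_2=i\int_{-t_n}^\infty q(t_n+t)\,\overline{(e^{it\Delta}\varphi)\big(y(t_n+t)-y(t_n)\big)}\,dt .
$$
The left side tends to zero, because $\varphi_n\rightharpoonup0$. By dominated convergence, $q_*$ and $y_*(t):=\int_0^tv_*$ satisfy \eqref{norad}. Theorem \ref{rigid} proves the claim.

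\smallskip
\emph{Step 3: modulation.} Put $G:=G_{\kappa^2}$, $j(t):=e^{-t}1_{t>0}$ and
$$
b(t):=e^{-i\kappa^2t}\rho(t),\qquad a:=j*b,\qquad w:=j*v,\qquad\eps:=|\dot a|+|\dot w| .
$$
Then $\dot a=b-a$ and $\dot w=v-w$. The function $\eps$ is bounded and vanishes for $t<0$. By \eqref{slow}, $\dot w(t)\to0$ as $t\to\infty$. Our aim is to prove that $\eps\in L^2(\R)$.

With $z:=x-y(t)$, define
$$
\Sigma(t,x):=a(t)\,e^{i\kappa^2t+iA(t)+iw(t)\cdot z/2}\,G(z).
$$
Since $\Delta G=\kappa^2G-\delta_0$, direct differentiation gives
\begin{equation}\label{sigma}
(\partial_t-i\Delta)\Sigma=iq\,\delta_y-\mathcal R,
\end{equation}
where
$$
\mathcal R=e^{i\kappa^2t+iA+iw\cdot z/2}\Big[i\dot a\,\delta_0-\dot aG-\frac i4a\big(|\dot w|^2+2\dot w\cdot z\big)G+a\,\dot w\cdot\nabla G\Big](z).
$$
Thus $\mathcal R(t)$ is a measure on $\R^3$, and
\begin{equation}\label{source}
\int(1+|z|)\,d|\mathcal R(t)|\le C\eps(t).
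\end{equation}

We rewrite \eqref{charge} and \eqref{force} as
\begin{equation}\label{lin}
(\Lambda-\kappa)\rho=4\pi(e^{-iA}f+e_1),\qquad M\dot v+|a|^2\mathcal Kv=\mathcal F+e_2 .
\end{equation}
Here
\begin{align*}
\mathcal Kv&:=-\im\int_0^\infty(v-v_\ell)\,e^{-i\kappa^2\ell}\,dm,\\
e_1(t)&:=\int_0^\infty(e^{-iD_\ell(t)}-1)\rho(t-\ell)\,dm,\\
e_2(t)&:=\im\int_0^\infty(v-v_\ell)(t)\,e^{-i\kappa^2\ell}\Big[\overline{b(t)}\,b(t-\ell)e^{-iD_\ell(t)}-|a(t)|^2\Big]dm .
\end{align*}
We set $e_1=e_2=0$ for $t<2$. The function $e_1$ is bounded, and $e_1(t)\to0$ by \eqref{slow} and dominated convergence.

Write $\|\cdot\|_T$ for the norm of $L^2(0,T)$. We call a function $e$ \emph{negligible} if for every $\delta>0$ there is $C_\delta$ such that
$$
\|e\|_T\le\delta\|\eps\|_T+C_\delta\qquad\text{for all }T>0.
$$

\smallskip
\emph{Step 4: $e_1$ and $j*e_2$ are negligible.} We split the integrals at $\ell=L\ge1$. Constants $C$ do not depend on $L$, while $C_L$ may. For fixed $L$ we may restrict ourselves to large $t$, since a bounded interval of times only affects $C_\delta$. Put
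$$
I(t):=\int_L^\infty\eps(t-\ell)\,\ell^{-3/2}d\ell,\qquad J(t):=\int_{t-L}^t\eps(s)\,ds .
$$
Then $\|I\|_T\le2L^{-1/2}\|\eps\|_T$ and $\|J\|_T\le L\|\eps\|_T$. Let $w_0:=w(t-L)$. For $s\in[t-L,t]$ we have $|v(s)-w_0|\le\eps(s)+J(t)$. By \eqref{slow},
$$
\varpi(t):=\sup_{s\in[t-L,t]}|v(s)-w_0|\longrightarrow0\qquad(t\to\infty).
$$

By \eqref{sigma}, the field emitted before the time $t-L$ is
$$
i\int_0^{t-L}\!q(s)e^{i(t-s)\Delta}\delta_{y(s)}\,ds=e^{iL\Delta}\Sigma(t-L)+\int_0^{t-L}\!e^{i(t-s)\Delta}\mathcal R(s)\,ds .
$$
By \eqref{source}, the last integral and its gradient are $O(I(t))$ at $x=y(t)$. The term $e^{iL\Delta}\Sigma(t-L)$ is a Galilean transform of the radial function $g_L:=e^{iL\Delta}G$. From the free kernel we have
$$
|g_L(x)|\le CL^{-3/2},\qquad|\nabla g_L(x)|\le CL^{-5/2}|x|\qquad(|x|\le1).
$$
We evaluate the identity for the field at $y(t)$, once as it stands and once after applying $v(t)+2i\nabla$. Put
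$$
\rho_0:=e^{i\kappa^2(t-L)}a(t-L),\quad x_0:=L(v_L(t)-w_0),\quad\Theta:=\frac14\int_{t-L}^t|v-w_0|^2 .
$$
Using \eqref{gauge} we obtain
\begin{equation}\label{far1}
\int_L^\infty e^{-iD_\ell}\rho(t-\ell)\,dm=\rho_0e^{-i\Theta}g_L(x_0)+O(I)
\end{equation}
and
\begin{multline}\label{far2}
\int_L^\infty(v-v_\ell)e^{-iD_\ell}\rho(t-\ell)\,dm\\
=\rho_0e^{-i\Theta}\big[(v(t)-w_0)g_L(x_0)+2i\nabla g_L(x_0)\big]+O(I).
\end{multline}
Here $|x_0|\le2LJ$, $|x_0|\le L\varpi\le1$ for large $t$, and $\Theta+|x_0|^2\le C_L\varpi J$.

The derivation of \eqref{far1} did not use the equations of motion. It therefore also applies to a centre at rest with charge $\rho$, and gives
$$
\int_L^\infty\rho(t-\ell)\,dm=\rho_0g_L(0)+O(I).
$$
So the part $\ell>L$ of $e_1$ is bounded by $CI+C_L\varpi J$. For $\ell\le L$,
\begin{equation}\label{Dnear}
D_\ell(t)\le\frac14\int_{t-\ell}^t|v-w_0|^2\le\varpi(t)\Big(\int_{t-\ell}^t\eps+\ell J(t)\Big).
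\end{equation}
Altogether,
$$
|e_1(t)|\le CI(t)+C_L\varpi(t)\int_0^L\eps(t-\tau)\,\tau^{-1/2}d\tau .
$$
Choosing first $L$ and then $t$ large, we see that $e_1$ is negligible.

We turn to $e_2$. By \eqref{far2}, the part $\ell>L$ of its first summand is bounded by $CI+CL^{-3/2}(\eps+J)$. This bound has norm at most $CL^{-1/2}\|\eps\|_T$.

For the second summand, note that $v=w+\dot w$ implies $\|v-v(\cdot-\ell)\|_T\le(2+\ell)\|\eps\|_T$. Hence, for $\ell\ge1$,
$$
\|v-v_\ell\|_T\le C\ell\|\eps\|_T,\qquad\|\partial_\ell v_\ell\|_T=\ell^{-1}\|v(\cdot-\ell)-v_\ell\|_T\le C\|\eps\|_T .
$$
One integration by parts in $\ell$ then gives
$$
\Big\|\int_L^\infty(v-v_\ell)e^{-i\kappa^2\ell}\ell^{-3/2}d\ell\Big\|_T\le CL^{-1/2}\|\eps\|_T .
$$

For $\ell\le L$, by \eqref{Dnear}, the square bracket in $e_2$ is at most $C_L(\eps(t)+\eps(t-\ell)+J(t))$. By the Cauchy--Schwarz inequality, the part $\ell\le L$ of $e_2$ has $L^1(N,N+1)$ norm at most
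$$
C_L\,\beta_N\,\|\eps\|_{L^2(N-L,N+1)},\qquad\beta_N:=\int_0^L\|v-v_\ell\|_{L^2(N,N+1)}\,\frac{d\ell}{\ell^{3/2}} .
$$
By \eqref{vbesov}, \eqref{slow} and dominated convergence, $\beta_N\to0$ as $N\to\infty$. Finally, for $g$ supported in $[0,\infty)$,
$$
\|j*g\|_T^2\le C\sum_{0\le N<T}\|g\|^2_{L^1(N,N+1)} .
$$
As $\|\eps\|_{T+1}\le\|\eps\|_T+C$, it follows that $j*e_2$ is negligible.

\smallskip
\emph{Step 5: $\eps$ is square integrable.} Let $j_\kappa(t):=e^{i\kappa^2t}j(t)$ and $\mathsf n:=i(\Lambda+\kappa)j_\kappa$. The function $\mathsf n$ is supported in $[0,\infty)$ and is smooth for $t>0$. It is $O(t^{-1/2})$ at the origin, and it is $O(t^{-3/2})$ at infinity together with its derivatives. Since $\Lambda^2=-i\partial_t$,
$$
e^{i\kappa^2t}\dot a=\rho-j_\kappa*\rho=\mathsf n*(\Lambda-\kappa)\rho .
$$
By \eqref{lin}, $(\Lambda-\kappa)\rho$ is the sum of $4\pi e_1$, of a function in $L^2$ and of a compactly supported distribution. Hence
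$$
e^{i\kappa^2t}\dot a-4\pi\,\mathsf n*e_1\in L^2(\R).
$$
So $\dot a$ is negligible. Moreover $\dot a(t)\to0$, because $e_1(t)\to0$ and $\dot a$ is uniformly continuous on $(0,\infty)$.

Next, the difference between $w(t)$ and its mean over $[t-\ell,t]$ is $\int_0^\ell(1-\tau/\ell)\dot w(t-\tau)\,d\tau$. Therefore $\mathcal Kw=k*\dot w$, where $k(\tau)=0$ for $\tau<0$ and
$$
k(\tau):=(4\pi)^{-3/2}\int_\tau^\infty(\ell-\tau)\,\ell^{-5/2}\sin\Big(\kappa^2\ell+\frac\pi4\Big)d\ell\qquad(\tau>0).
$$
We have $k=O(\tau^{-1/2})$ and, integrating by parts, $k=O(\tau^{-3/2})$. So $k\in L^1$. Computing its Laplace transform and passing to the imaginary axis, we get for $\omega\ne0$
$$
\int_0^\infty k(\tau)\cos\omega\tau\,d\tau=\frac1{(4\pi)^{3/2}\omega^2}\int_0^\infty\frac{1-\cos\omega\ell}{\ell^{5/2}}\sin\Big(\kappa^2\ell+\frac\pi4\Big)d\ell .
$$
For real $s$ one has
$$
\im\Big(e^{i\pi/4}\int_0^\infty(e^{is\ell}-1-is\ell)\,\ell^{-5/2}d\ell\Big)=-\frac43\sqrt\pi\,s_+^{3/2}.
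$$
Applying this with $s=\kappa^2$ and $s=\kappa^2\pm\omega$, we find
\begin{equation}\label{positive}
\int_0^\infty k(\tau)\cos\omega\tau\,d\tau=\frac{(\kappa^2+\omega)_+^{3/2}+(\kappa^2-\omega)_+^{3/2}-2\kappa^3}{12\pi\omega^2}\ge0,
\end{equation}
by the convexity of $s_+^{3/2}$. (At $\omega=0$ the value is $\|G\|_2^2/2$, the mechanical mass of the bound state $G$.) By Plancherel's theorem and the support property of $k$,
\begin{equation}\label{passive}
\int_0^Tg\cdot(k*g)\,dt\ge0
\end{equation}
for every bounded $\R^3$-valued $g$ supported in $[0,\infty)$.

Now let $W:=M\dot w+|a|^2\,k*\dot w$, a bounded continuous function. Since $\dot w+w=v$ and $\mathcal K$ commutes with $\partial_t$, equation \eqref{lin} gives
$$
\dot W+W=\mathcal F+e_2+2\re(\bar a\dot a)\,k*\dot w\qquad\text{on }(2,\infty).
$$
We solve this equation for $W$. The term $\mathcal F\in H^{-1/4}$ and the initial value contribute functions in $L^2$. The term $e_2$ contributes $j*e_2$. The contribution of the last term is negligible, since $\dot a\to0$. Thus $W$ is negligible. So is
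$$
|a|^2\,k*\dot w-|a|\,k*(|a|\dot w)=|a(t)|\int_0^\infty k(\tau)\big(|a(t)|-|a(t-\tau)|\big)\dot w(t-\tau)\,d\tau,
$$
because $k\in L^1$, $a$ is bounded and $\dot a\to0$.

Consequently $M\dot w+|a|\,k*(|a|\dot w)$ is negligible. Take its scalar product with $\dot w$ in $L^2(0,T)$ and apply \eqref{passive} to $g=|a|\dot w$. It follows that $\dot w$ is negligible. Hence $\eps$ itself is negligible, and the choice $\delta=1/2$ gives $\eps\in L^2(\R)$.

\smallskip
\emph{Step 6: conclusion.} Let $\alpha<0$ and $r:=\psi-\Sigma$. By \eqref{sigma}, $(\partial_t-i\Delta)r=\mathcal R$ for $t>0$. By \eqref{source} and the bound on the heat kernel at complex times,
\begin{align*}
\Big\|\int_{t_1}^{t_2}e^{(\eta-is)\Delta}\mathcal R(s)\,ds\Big\|_2^2&\le C\int_{t_1}^{t_2}\!\!\int_{t_1}^{t_2}\frac{\eps(s)\eps(s')}{|2\eta+i(s-s')|^{3/2}}\,ds\,ds'\\
&\le C\eta^{-1/2}\|\eps\|_{L^2(t_1,t_2)}^2 .
\end{align*}
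So $e^{\eta\Delta}e^{-it\Delta}r(t)$ converges in $L^2$ for each $\eta>0$. The function $r(t,\cdot+y(t))$ is bounded in $\D$. By \eqref{heat1}, $e^{-it\Delta}r(t)$ itself converges in $L^2$. Since $e^{-it\Delta}\Sigma(t)\rightharpoonup0$, the limit is $\psi_+$. Thus
\begin{equation}\label{split}
\|\psi(t)-\Sigma(t)-e^{it\Delta}\psi_+\|_2\to0 .
\end{equation}
By Step 1 this also holds when $\alpha\ge0$, if we put $\Sigma:=0$.

The two terms $\Sigma(t)$ and $e^{it\Delta}\psi_+$ are asymptotically orthogonal. Conservation of mass therefore gives
$$
\|\Sigma(t)\|_2^2\to\mu_+:=\|\psi(0)\|_2^2-\|\psi_+\|_2^2 .
$$
In the same way, for each $\eta>0$,
$$
\langle\psi,pe^{\eta\Delta}\psi\rangle_2=\langle\Sigma,pe^{\eta\Delta}\Sigma\rangle_2+\langle\psi_+,pe^{\eta\Delta}\psi_+\rangle_2+o(1).
$$
By \eqref{heat2} we may let $\eta\downarrow0$, uniformly in $t$. Since $G$ is radial, $\Mom(e^{iw\cdot x/2}G)=\frac w2\|G\|_2^2$. Recalling that $w-v\to0$, we get
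$$
\Mom(u(t))=\frac{\mu_+}2v(t)+\langle\psi_+,p\psi_+\rangle_2+o(1).
$$
With \eqref{newton} this proves 1) and 4). Point 3) was proved in Step 1. Point 2) follows from \eqref{split}, with $\theta(t):=\kappa^2t+A(t)+\arg a(t)$.
\end{proof}

\begin{remark}
The remainders in 2) and 3), translated to the origin, are bounded in $\D$. By \eqref{holder} their charges tend to zero, and so their regular parts tend to zero in $H^s(\R^3)$ for every $s<1$. We do not claim convergence for $s=1$.
\end{remark}

\begin{remark}
Suppose that $\mathcal E(t)\le\mathcal E(0)$ and $\mu_+=0$. Then $q(t)\to0$. Lower semicontinuity, point 4) and the Cauchy--Schwarz inequality give
$$
\mathcal E(0)\ge\frac M2|v_+|^2+\|\nabla\psi_+\|_2^2\ge\frac{|P|^2}{2M+\|\psi(0)\|_2^2}.
$$
When $\alpha<0$, the data violating this inequality form an open set which contains the nonzero solitons at rest. For such data a nonzero soliton always emerges.
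\end{remark}

\section{Appendix: boundary values of Cauchy integrals}

We state the two classical facts used in Section 4. They go back to Plemelj, to F.~and M.~Riesz and to Privalov; see \cite{G}, Chapter X.

\begin{theorem}\label{app}
Let $\Gamma$ be a $C^1$ arc which is a graph in polar coordinates about some point, oriented counterclockwise. Let $\mathbf r(z)$ be the outward radial unit vector at $z\in\Gamma$.

\noindent 1) Let $g$ be continuous and integrable on $\Gamma$, and put
$$
C(z):=\frac1{2\pi i}\int_\Gamma\frac{g(\zeta)}{\zeta-z}\,d\zeta .
$$
Then $C(z-\delta\mathbf r(z))-C(z+\delta\mathbf r(z))\to g(z)$ as $\delta\downarrow0$, uniformly on compact subsets of the interior of $\Gamma$.

\noindent 2) Let $\Omega$ be a connected open set which contains a one-sided neighbourhood of $\Gamma$. Suppose that a function is holomorphic on $\Omega$, is continuous up to $\Gamma$ from that side, and vanishes on a subset of $\Gamma$ of positive length. Then it vanishes identically.
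\end{theorem}

No H\"older condition is needed in 1). Indeed, the difference of the two Cauchy kernels is $O(\delta/(\delta^2+|\zeta-z|^2))$ and its integral over $\Gamma$ tends to one, so it is an approximate identity.

\end{document}
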